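\documentclass[12pt,british]{article}

\usepackage{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\mathbb D^{2}}
\newcommand{\St}[1][2]{\mathbb S^{#1}}
\newcommand{\rp}{\mathbb{R}P^2}
\newcommand{\quat}{\mathcal{Q}_{8}}
\newcommand{\M}{\mathcal M}
\newcommand{\PM}{\mathcal{PM}}
\newcommand{\orb}{\mathcal O}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\brak}[1]{\left\{ #1 \right\}}
\newcommand{\ang}[1]{\left\langle #1\right\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheoremstyle{theoremm}{}{}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{theoremm}
\newtheorem{thm}{Theorem}
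\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheoremstyle{remarkk}{}{}{}{}{\scshape}{.}{ }{}
\theoremstyle{remarkk}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Classification of the amenable subgroups of the braid groups of the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
\emph{We classify the amenable subgroups of the pure braid groups $P_n(\rp)$, which extends to all ranks the classification of their virtually cyclic subgroups due to Gon\c{c}alves and Guaschi. Modulo a central subgroup of order at most $2$, the infinite ones are crystallographic groups whose holonomy embeds in $\Z_2\times\Z_2$. We determine which groups occur, and the exact number of strings that each one requires. For the full braid group $B_n(\rp)$, we construct for every $n\geq 2$ a finite family of groups whose subgroups are precisely its amenable subgroups, and we characterise algebraically the groups that occur for some $n$.}
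\end{abstract}

\section{Introduction}\label{sec:intro}

Artin's braid groups $B_n$~\cite{A} have analogues for every connected surface $M$. Following Fox and Neuwirth~\cite{FoN}, the \emph{pure braid group} $P_n(M)$ is the fundamental group of the space of ordered configurations of $n$ distinct points of $M$, and the \emph{full braid group} $B_n(M)$ is that of the space of unordered configurations.

We shall be concerned with the projective plane $\rp$, whose braid groups have torsion. The group $P_2(\rp)$ is the quaternion group $\quat$, and $P_n(\rp)$ is infinite for $n\geq 3$~\cite{vB}. For $n\geq 2$, the full twist $z$ is the only involution of $B_n(\rp)$~\cite{GG1}. Our starting point is the following theorem of Gon\c{c}alves and Guaschi, one step of whose proof is corrected in an appendix to~\cite{GG5}.

\begin{thm}[\cite{GG2}]\label{th:gg}
Let $n\geq 3$. Up to isomorphism, the finite subgroups of $P_n(\rp)$ are those of $\quat$ if $n=3$ and those of $\Z_4$ if $n\geq 4$. Its infinite virtually cyclic subgroups are $\Z$, $\Z_2\times\Z$ and $\Z_4\ast_{\Z_2}\Z_4$.
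\end{thm}

The same authors went on to study the finite subgroups of $B_n(\rp)$~\cite{GG3,GG5} (see also~\cite{BCG}) and the virtually cyclic subgroups of $B_n(\St)$~\cite{GG4}. Guaschi and Juan-Pineda found the virtually cyclic subgroups of $B_3(\rp)$~\cite{GJ}. By the Tits alternative for mapping class groups~\cite{BLM,I,Mc}, a subgroup of $B_n(\rp)$ is amenable if and only if it is finitely generated and virtually Abelian. Virtually cyclic subgroups are thus the amenable subgroups of rank at most one. In higher rank, Kuno studied Abelian subgroups of mapping class groups of non-orientable surfaces~\cite{Ku}, and Flores, Gonz\'alez-Meneses and Le\'on \'Alvarez studied classifying spaces for the families of virtually Abelian subgroups of $P_n(\rp)$~\cite{FGL}. These results concern ranks and dimensions. Our aim is to determine the subgroups themselves, in every rank.

We need some notation. If $\lambda\colon A\to\SO(3)$ is a homomorphism, $A^*$ denotes the central extension of $A$ by $\Z_2$ obtained by pulling back $\St[3]\to\SO(3)$. Let $\Phi=\brak{1,r_1,r_2,r_3}$ be the group of diagonal matrices in $\SO(3)$, so that $\Phi^*=\quat$. Let $\chi_i\colon\Phi\to\brak{\pm1}$ be the $i$th diagonal entry, with kernel $\ang{r_i}$. The projection of $D_\infty=\Z_2\ast\Z_2=\Z\rtimes\brak{\pm1}$ onto $\brak{\pm1}$ will be called its \emph{sign}. For $\brak{i,j,k}=\brak{1,2,3}$, we consider two extensions of $\Phi$ with kernel $\Z$:
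\begin{enumerate}[(a)]
\item $C_i=\brak{(m,r)\in\Z\times\Phi \mid (-1)^m=\chi_i(r)}$.
\item $E_i=\Z_2\ast\Z_2$, the two generators being sent to $r_j$ and $r_k$. Its sign is the pull-back of $\chi_i$.
\end{enumerate}
For triples $p=(p_1,p_2,p_3)$ and $q=(q_1,q_2,q_3)$ of non-negative integers, let $U(p,q)$ be the fibre product over $\Phi$ of $p_i$ copies of $C_i$ and $q_i$ copies of $E_i$, for $i=1,2,3$. We say that $(p,q)$ is \emph{$n$-admissible} if
\begin{equation*}
\sum_{i=1}^3(p_i+q_i)=n-2,\qquad p_i\leq q_i \text{ for all $i$,}
\end{equation*}
and there exists $i$ such that $q_i=0$ or $p_i<q_i$.

\begin{thm}\label{th:pure}
Let $n\geq3$. An infinite group is isomorphic to an amenable subgroup of $P_n(\rp)$ if and only if it embeds in $U(p,q)^*$ for some $n$-admissible pair $(p,q)$.
\end{thm}

This classification may be expressed in terms of invariants of the subgroup. Recall that a \emph{crystallographic group} of dimension $d$ is a group $A$ with a normal subgroup $L\cong\Z^d$ of finite index on which the \emph{holonomy group} $A/L$ acts faithfully. It is a \emph{Bieberbach group} if it is torsion free. Suppose that $A/L=\Phi$, and let $\lambda\colon A\to\Phi$ be the projection. Let $d_0,d_1,d_2,d_3$ be the multiplicities of the characters $1,\chi_1,\chi_2,\chi_3$ in $L\otimes\Q$, and set
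\begin{equation*}
I=\brak{i\in\brak{1,2,3}\mid \text{$d_i>0$ and $\lambda$ lifts to $C_i$}}.
\end{equation*}
We call $A$ \emph{liftable} if $\lambda$ lifts to $E_i$ for each $i\geq1$ with $d_i>0$, and if $I\neq\varnothing$ when $d_0>0$. We then define
\begin{equation*}
\nu(A)=d+2+\max\Bigl(0,\; d_0+\delta-\sum_{i\in I}d_i\Bigr),
\end{equation*}
where $\delta=1$ if $I=\brak{1,2,3}$, and $\delta=0$ otherwise.

\begin{thm}\label{th:intrinsic}
Let $n\geq3$. Up to isomorphism, the infinite amenable subgroups of $P_n(\rp)$ are:
\begin{enumerate}[(a)]
\item $A$ and $\Z_2\times A$, where $A$ is a Bieberbach group of dimension $1\leq d\leq n-2$ whose holonomy group has order at most $2$.
\item $\Z^d\rtimes\Z_4$, where $1\leq d\leq n-2$ and the generator of $\Z_4$ acts by $-1$.
\item $A^*$, where $A$ is liftable and $\nu(A)\leq n$, as well as $A$ itself if it is torsion free, in which case $A^*\cong\Z_2\times A$.
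\end{enumerate}
\end{thm}

For $d=1$ this is the list of Theorem~\ref{th:gg}. Theorems~\ref{th:pure} and~\ref{th:intrinsic} are proved in Section~\ref{sec:pure}, as is the following consequence.

\begin{cor}\label{cor:examples}\mbox{}
\begin{enumerate}[(a)]
\item Every amenable subgroup of $P_n(\rp)$ has an Abelian normal subgroup of index at most $4$.
\item If $n\geq4$, the amenable subgroups of $P_n(\rp)$ of rank $2$ are $\Z^2$, the Klein bottle group, their direct products with $\Z_2$, $\Z^2\rtimes\Z_4$ and $(E_1\times_\Phi E_2)^*$.
\item The three-dimensional Hantzsche--Wendt group $\mathcal H$ embeds in $P_n(\rp)$ if and only if $n\geq5$. The group $\Z\times\mathcal H$ does not embed in any $P_n(\rp)$.
\item For each $d\geq3$, there is a Bieberbach group of dimension $d$ that embeds in $P_n(\rp)$ if and only if $n\geq 2d-1$.
\end{enumerate}
\end{cor}

In Section~\ref{sec:full} we treat the full braid groups. The answer is given in terms of \emph{standard towers} (Definitions~\ref{def:tower} and~\ref{def:standard}). These are twisted iterated wreath products, built from finite subgroups of $\SO(3)$ and $\Or(2)$ and their invariant configurations.

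\begin{thm}\label{th:full}
Let $n\geq2$. A group is isomorphic to an amenable subgroup of $B_n(\rp)$ if and only if it embeds in $W^*$ for some standard tower $W$ of degree $n$ for $\rp$. These groups $W^*$ fall into finitely many isomorphism classes.
\end{thm}

This family is defined recursively, and we do not determine its maximal members. If the number of strings is allowed to vary, the answer is much shorter.

\begin{thm}\label{th:stable}
A group is isomorphic to an amenable subgroup of $B_n(\rp)$ for some $n$ if and only if it embeds in $A^*$ for some virtually Abelian group $A$ and some homomorphism $A\to\SO(3)$ with finite image and poly-$\Z$ kernel.
\end{thm}

Our main tool, recalled in Section~\ref{sec:towers}, is the reduction theory of Birman--Lubotzky--McCarthy and Ivanov~\cite{BLM,I}. Towers are a version of cabling, that is, of composition in the framed little discs operad, in which reflections are allowed. They are closely related to the decomposition into tubular and interior braids used in~\cite{GW}. The use of rotation groups to describe finite subgroups follows~\cite{BCG,GG3}.

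\section{Mapping class groups and towers}\label{sec:towers}

Throughout, either $\Sigma$ is the round projective plane and $K=\SO(3)$, or $\Sigma$ is the closed unit disc $\dt\subset\mathbb C$ and $K=\Or(2)$. Let $X$ be a set of $n\geq2$ marked points in the interior of $\Sigma$. We write $\M_n(\Sigma)$ for the group of isotopy classes of all homeomorphisms of $(\Sigma,X)$. Orientation may be reversed, and the boundary need not be fixed pointwise. Since $\Sigma\setminus X$ has negative Euler characteristic, finite groups of homeomorphisms of $(\Sigma,X)$ inject into $\M_n(\Sigma)$.

Let $\PM_n(\Sigma)$ be the subgroup that fixes each marked point. For $x\in X$, let $w_x\colon\PM_n(\Sigma)\to\brak{\pm1}$ record the effect on the local orientation at $x$. A simple closed curve is \emph{generic} if it bounds a disc containing at least $2$ and at most $n-1$ marked points. This disc is then unique. We shall use the following known facts.

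\begin{enumerate}[(M1)]
\item The inclusion of $\SO(3)$ in the homeomorphism group of $\rp$ is a homotopy equivalence~\cite{Ha}. The universal covering of the latter group is therefore a double covering that contains $\St[3]$. The group $B_n(\rp)$ is the group of components of the stabiliser of $X$ in this covering, and there is an exact sequence~\cite{Sc}
\begin{equation*}
1\to\ang{z}\to B_n(\rp)\to\M_n(\rp)\to1.
\end{equation*}
If a group $W$ acts on $\rp$, let $\widetilde W$ be the pull-back of the double covering. If $W$ preserves $X$ and injects into $\M_n(\rp)$, then $\widetilde W$ is isomorphic to its preimage in $B_n(\rp)$.

\item Taking orientation-preserving lifts embeds $\M_n(\rp)$ in the mapping class group of $\St$ with $2n$ marked points~\cite{GGM}. The image commutes with the antipodal map.

\item The stabiliser of a family of disjoint, pairwise non-isotopic generic curves maps to the mapping class group of the surface cut along them. The kernel is free Abelian, with basis the Dehn twists about these curves (see~\cite{FM}, and~\cite{P,St} in the non-orientable case).

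\item A group $A$ of orientation-preserving mapping classes of a punctured sphere has a canonical reduction system. This is a possibly empty multicurve, invariant under every mapping class that normalises $A$. On each complementary component, the stabiliser of that component in $A$ induces a group that is finite or contains a pseudo-Anosov class. A group containing a pseudo-Anosov class is virtually cyclic or has a non-Abelian free subgroup~\cite{I,Mc}.
\end{enumerate}

Every element of $\M_n(\dt)$ has a representative that is an isometry on the boundary, unique up to isotopy through such maps. Identifying antipodal boundary points gives a homomorphism $\M_n(\dt)\to\M_n(\rp)$. It is injective, because an element of the kernel preserves orientation, and so is the restriction to a hemisphere of its lift to $\St$.

Let $x_1,x_2,x_3\in\rp$ be the three coordinate axes. The group $\Phi$ fixes them, and $w_{x_i}=\chi_i$ on $\Phi$. As $P_2(\rp)\cong\quat$, we have $\PM_2(\rp)=\Phi$. For distinct $x,y\in X$, forgetting the other marked points thus defines
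\begin{equation*}
\lambda_{x,y}\colon\PM_n(\rp)\to\Phi,\qquad \chi_1\lambda_{x,y}=w_x,\quad \chi_2\lambda_{x,y}=w_y.
\end{equation*}
The corresponding homomorphism $P_n(\rp)\to P_2(\rp)$ has torsion-free kernel by the Fadell--Neuwirth sequence, so sends $z$ to $z$. Hence $\Ker\lambda_{x,y}$ is torsion free, and
\begin{equation}\label{eq:pullback}
P_n(\rp)\cong\PM_n(\rp)^* \quad\text{with respect to $\lambda_{x,y}$.}
\end{equation}
Every automorphism of $\Phi$ lifts to $\quat$, so we are free to permute the indices $1,2,3$. It also follows that for both surfaces, the intersection $\PM_n^+(\Sigma)$ of the kernels of the $w_x$ is a torsion-free normal subgroup of finite index in $\M_n(\Sigma)$.

A \emph{disc system} is a possibly empty family of disjoint discs with generic boundaries. Collapsing each of its discs to a marked point leaves $k\geq2$ marked points, and defines a homomorphism from the stabiliser of the system to $\M_k(\Sigma)$.

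\begin{lem}\label{lem:reduction}
Every amenable subgroup $A$ of $\M_n(\Sigma)$ preserves a disc system for which the image of $A$ in $\M_k(\Sigma)$ is virtually cyclic.
\end{lem}

\begin{proof}
Choose an invariant disc system with $k$ minimal. A non-empty disc system preserved by the image of $A$ would give rise to one for $A$ with a smaller value of $k$. So it suffices to show that $A$ is virtually cyclic if it preserves no non-empty disc system. By passing to outermost discs, we see that $A$ then preserves no non-empty family of disjoint generic curves.

If $\Sigma=\dt$, apply~(M4) to the orientation-preserving subgroup of $A$. If $\Sigma=\rp$, lift $A$ by~(M2), and represent its canonical reduction system by geodesics for a hyperbolic metric lifted from $\rp\setminus X$. This system is invariant under the antipodal map, so projects to an $A$-invariant family of disjoint simple closed geodesics. Two-sided ones are generic, and any two one-sided curves meet. If the system is empty, we conclude by~(M4). Otherwise it is a single curve, whose two sides are exchanged by the antipodal map. By~(M4), the subgroup of $A$ that preserves each side induces a virtually cyclic group on one side. An element that acts trivially there also acts trivially on the other side, so is a power of the twist about the curve. It commutes with the antipodal map, which inverts this twist, and so is trivial.
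\end{proof}

We now describe how to assemble virtually cyclic pieces. An element $v$ of $\Or(2)\wr S_k$ consists of a permutation $i\mapsto v(i)$ and of elements $v_1,\ldots,v_k$ of $\Or(2)$, with $(vv')_i=v_{v'(i)}v'_i$. Let $R_t\in\Or(2)$ be the rotation through $2\pi t$, and let $c\in \Or(2)$ be complex conjugation.

\begin{defn}\label{def:pattern}
A \emph{pattern} of arity $k\geq2$ for $\Sigma$ is a virtually cyclic group $V$ with homomorphisms $\lambda\colon V\to K$ and $\mu\colon V\to\Or(2)\wr S_k$. We write $v(i)$ and $v_i$ for the components of $\mu(v)$. A \emph{realisation} is an action of $V$ on $\Sigma$ by homeomorphisms, together with disjoint embeddings $e_1,\ldots,e_k$ of $\dt$ in the interior of $\Sigma$, such that:
\begin{enumerate}[(R1)]
\item $v\circ e_i=e_{v(i)}\circ v_i$ for all $v$ and $i$.
\item $V$ injects into $\M_k(\Sigma)$, the marked points being the $e_i(0)$.
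\item If $\Sigma=\dt$ then $v=\lambda(v)$ on the boundary. If $\Sigma=\rp$ then $\widetilde V\cong V^*$ as extensions of $V$.
\end{enumerate}
\end{defn}

\begin{defn}\label{def:tower}
A \emph{tower} for $\Sigma$ is a group $W$ with a homomorphism $\lambda\colon W\to K$, obtained recursively as follows. Take a pattern $V$ of arity $k$ for $\Sigma$, and a possibly empty $V$-invariant subset $J$ of $\brak{1,\ldots,k}$. For $i\in J$, take a tower $(H_i,\lambda_i)$ for $\dt$, of degree $n_i$, that depends only on the $V$-orbit of $i$. Let $\widehat H_i=\R\rtimes H_i$, where $h$ acts on $\R$ by $\det\lambda_i(h)$, and let $\widehat\lambda_i(t,h)=R_t\lambda_i(h)$. Then
\begin{equation*}
W=V[H_i]=\Bigl\{(v,(u_i))\in V\times\prod_{i\in J}\widehat H_i \Bigm| \text{$\widehat\lambda_i(u_i)=v_i$ for all $i\in J$}\Bigr\},
\end{equation*}
with product $(v,(u_i))(v',(u_i'))=(vv',(u_{v'(i)}u'_i))$, and with $\lambda(v,(u_i))=\lambda(v)$. The \emph{degree} of $W$ is $k+\sum_{i\in J}(n_i-1)$.
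\end{defn}

\begin{prop}\label{prop:tower}
A tower $W$ of degree $n$ is finitely generated and virtually Abelian. Realisations of its patterns determine an action of $W$ on $\Sigma$ that embeds it in $\M_n(\Sigma)$ and satisfies~\textup{(R3)}. In particular, if $\Sigma=\rp$ then the preimage of $W$ in $B_n(\rp)$ is $W^*$.
\end{prop}

\begin{proof}
We argue by induction on $n$. A subgroup of finite index of $W$ is a subgroup of the virtually Abelian group $V\times\prod\widehat H_i$. Its projection to $V\times\prod H_i$ has kernel $\Z^J$, which proves the first statement.

Let $(t,h)\in\widehat H_i$ act on $\dt$ by
\begin{equation*}
\zeta\longmapsto
\begin{cases}
\frac12 h(2\zeta) & \text{if $|\zeta|\leq\frac12$}\\
R_{(2|\zeta|-1)t}\,\lambda_i(h)\zeta & \text{if $|\zeta|\geq\frac12$.}
\end{cases}
\end{equation*}
On the boundary, this action is $\widehat\lambda_i$. We may therefore let $(v,(u_i))$ act as $e_{v(i)}u_ie_i^{-1}$ on $e_i(\dt)$ for $i\in J$, and as $v$ elsewhere. It preserves the $n$ points consisting of the $e_i(0)$ for $i\notin J$ and the copies of the marked points of the $H_i$. If an element is trivial in $\M_n(\Sigma)$, then its components in $V$ and in the $H_i$ are trivial by~(R2) and induction. It is thus a product of twists with integer exponents $t_i$, and these vanish by~(M3).

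Property~(R3) is clear for $\dt$. For $\rp$, use the Alexander trick: for $s\in[0,1]$, let $u\in\widehat H_i$ act by $\zeta\mapsto s\,u(\zeta/s)$ if $|\zeta|<s$, and by $\widehat\lambda_i(u)$ otherwise. This deforms the action of $W$, through actions, to its action via $V$. By path lifting, $\widetilde W$ is the pull-back of $\widetilde V$, and so is $W^*$.
\end{proof}

\section{Amenable subgroups of $P_n(\rp)$}\label{sec:pure}

We use Theorem~\ref{th:gg} in the following form.

\begin{lem}\label{lem:vc}
Let $k\geq2$. Every virtually cyclic subgroup of $\PM_k(\Sigma)$ is trivial or isomorphic to $\Z_2$, $\Phi$, $\Z$ or $D_\infty$, and is finite if $k=2$. If $s\in\PM_k(\Sigma)$ is an involution, its centraliser is finite, and $w_x(s)=1$ for at most one marked point $x$. If $\Sigma=\dt$ then $s$ reverses orientation.
\end{lem}

\begin{proof}
As $\PM_k(\dt)$ embeds in $\PM_k(\rp)$, the list is obtained by taking preimages in $P_k(\rp)$. An infinite centraliser would meet $\PM_k^+(\Sigma)$ non-trivially, and so would contain $\Z_2\times\Z$, which is not in the list. The remaining statements hold because each $\Ker\lambda_{x,y}$ is torsion free, and because the $w_x$ all coincide if $\Sigma=\dt$.
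\end{proof}

\subsection{Realisation of the groups $U(p,q)^*$}

\begin{prop}\label{prop:realise}
If $(p,q)$ is $n$-admissible then $U(p,q)^*$ embeds in $P_n(\rp)$.
\end{prop}

\begin{proof}
All patterns in this proof have trivial permutations. We begin with two patterns for $\dt$, in each of which $\lambda$ and all components of $\mu$ send the generator to $c$. The first is $\Z_2$, of arity $2$. It is realised by $c$ and two small round discs centred on the real axis. The second is $\Z$, of arity $3$. To realise it, take three such discs, and let $T_1$ and $T_2$ be the twists about $c$-invariant curves that enclose the first two and the last two respectively. These twists freely generate a free subgroup of $\M_3(\dt)$, and $c$ inverts each of them. So $g=T_1T_2c$ has square $T_1T_2T_1^{-1}T_2^{-1}$, which has infinite order, and $\ang{g}$ realises the pattern.

For $0\leq a\leq b$ and $b\geq1$, let $H(a,b)$ be a tower made of $b$ patterns, each inserted in the first disc of the preceding one, $a$ of them being of the second kind and the others of the first. Its degree is $1+a+b$. By Definition~\ref{def:tower}, $\widehat H(a,b)$ consists of the elements
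\begin{equation*}
(t_1,\ldots,t_b,m_1,\ldots,m_a,\epsilon)\in(\R^b\times\Z^a)\rtimes\brak{\pm1}
\end{equation*}
for which $t_2,\ldots,t_b\in\Z$ and $(-1)^{m_j}=\epsilon$ for all $j$. Here $\epsilon$ multiplies the $t_j$ and fixes the $m_j$, and $\widehat\lambda=R_{t_1}c^{(1-\epsilon)/2}$. Inserting $H(0,0)$ will mean inserting nothing.

In a suitable frame, $\Phi$ acts on a small round disc about $x_i$ as $\brak{\pm1,\pm c}$, with $r_i$ acting as $-1$. The preimage of this group in $\widehat H(a,b)$ is given by $t_1\in\frac12\Z$. It is the fibre product over $\Phi$ of $a$ copies of $C_i$, with coordinates $m_j$, and $b$ copies of $E_i=\frac12\Z\rtimes\brak{\pm1}$, with coordinates $(t_1,\epsilon)$ and $(t_1+t_j,\epsilon)$, $j\geq2$. So for a pattern whose $\mu$ is given by this action of $\Phi$, inserting $H(a,b)$ at $x_i$ amounts to taking the fibre product with these $a+b$ groups.

After permuting the indices, we have $q_3=0$ or $p_3<q_3$. If $q_3=0$, take the pattern realised by $\Phi$ and the discs about $x_1$ and $x_2$, and insert $H(p_i,q_i)$ at $x_i$. The resulting tower is $U(p,q)$, and its degree is $n$.

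If $p_3<q_3$, take the pattern $E_3$ of arity $3$, where $\lambda$ is the projection onto $\Phi$, and $\mu$ is given by the discs about $x_1,x_2,x_3$. Inserting $H(p_1,q_1)$, $H(p_2,q_2)$ and $H(p_3,q_3-1)$ again yields $U(p,q)$, with degree $n$. To realise this pattern, let its generators act as $r_1$ and $T^mr_2T^{-m}$, where $T$ is a twist about a generic curve, supported away from the three discs. Then~(R1) holds. So does~(R3), both extensions being $\Z_4\ast_{\Z_2}\Z_4$. If the image of $E_3$ in $\PM_3(\rp)$ is finite, it is Abelian by Lemma~\ref{lem:vc}. Since $r_1$ and $r_2$ have finite centralisers, this happens for only finitely many $m$. For any other $m$, (R2) holds because every proper quotient of $D_\infty$ is finite.

In both cases, the result follows from Proposition~\ref{prop:tower}.
\end{proof}

\subsection{Embedding amenable subgroups in $U(p,q)^*$}

Given $\lambda\colon A\to\Phi$, an embedding of $A$ in $U(p,q)$ over $\Phi$ is the same as a jointly injective family of lifts of $\lambda$, consisting of $p_i$ lifts to $C_i$ and $q_i$ lifts to $E_i$. It induces an embedding of $A^*$ in $U(p,q)^*$. We call a character $A\to\brak{\pm1}$ a \emph{parity} if it is of the form $(-1)^\ell$ with $\ell\in\Hom(A,\Z)$. Thus $\lambda$ lifts to $C_i$ if and only if $\chi_i\lambda$ is a parity.

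\begin{lem}\label{lem:small}
Let $A$ be an infinite subgroup of $\Z^a\times(\Z^b\rtimes\brak{\pm1})$ that does not contain $\Z_2\times\Z$, where $a+b\leq n-2$. Let $w\colon A\to\brak{\pm1}$ be the last coordinate, and let $\lambda\colon A\to\ang{r_1}$ have the same kernel as $w$. Then $A$ embeds over $\Phi$ in $U(0,q)$ for some $n$-admissible pair $(0,q)$.
\end{lem}

\begin{proof}
The preimage of $\ang{r_1}$ in $E_2$ is a copy of $D_\infty$, mapped onto $\ang{r_1}$ by its sign. The $b$ coordinate projections $A\to D_\infty$ thus give $b$ lifts of $\lambda$ to $E_2$.

Let $\Lambda$ be the image of $A$ in $\Z^a$, and let $a'$ be its rank. If $a'>0$, we claim that $w$ factors through $\Lambda$. Otherwise some $g\in A$ with $w(g)=-1$ is trivial in $\Lambda$, and so is an involution. Choose $h\in\Ker w$ that is non-trivial in $\Lambda$. Then $hghg$ has infinite order, and it commutes with $g$ because $\Ker w$ is Abelian. This contradiction proves the claim. Hence $w=(-1)^\ell$ for all $\ell$ in some coset of $2\Hom(\Lambda,\Z)$, and we may choose $a'$ linearly independent such $\ell$. The preimage of $\ang{r_1}$ in $E_1$ is infinite cyclic, so these give $a'$ lifts of $\lambda$ to $E_1$.

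The $a'+b$ lifts are jointly injective. Repeating one of them brings their number up to $n-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pure}]
One direction is Proposition~\ref{prop:realise}. For the other, by~(\ref{eq:pullback}) it suffices to show that any infinite amenable subgroup $A$ of $\PM_n(\rp)$ embeds over $\Phi$ in some $U(p,q)$ with $(p,q)$ $n$-admissible. Here $\lambda\colon A\to\Phi$ may be any $\lambda_{x,y}$, up to an automorphism of $\Phi$.

Apply Lemma~\ref{lem:reduction} to $A$, then to the groups that $A$ induces on the resulting discs, and so on. We obtain a family $\mathcal D$ of discs, any two of which are disjoint or nested, whose boundaries are generic, pairwise non-isotopic and preserved by $A$. Restriction to the piece outside all the discs, and to the piece immediately inside each $\Delta\in\mathcal D$, gives homomorphisms with virtually cyclic images
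\begin{equation*}
\pi_0\colon A\to\PM_k(\rp),\qquad \pi_\Delta\colon A\to\PM_{k_\Delta}(\dt),
\end{equation*}
where $k,k_\Delta\geq2$ and
\begin{equation}\label{eq:count}
n-2=(k-2)+\sum_{\Delta\in\mathcal D}(k_\Delta-1).
\end{equation}
On $A$, the characters $w_x$ with $x\in\Delta$ all coincide with the orientation character $w_\Delta$ of $\pi_\Delta$.

For each $\Delta$, choose marked points $x,x'\in\Delta$ that do not lie together in a smaller disc of $\mathcal D$, and a marked point $y\notin\Delta$ that lies in every disc of $\mathcal D$ strictly containing $\Delta$. Forgetting all other points gives a homomorphism $\psi_\Delta$ from $A$ to the stabiliser $G_\Delta$ of $\partial\Delta$ in $\PM_3(\rp)$. By~(M3), the twist about $\partial\Delta$ generates an infinite cyclic subgroup of finite index in $G_\Delta$, on which $G_\Delta$ acts by $w_x$. Moreover $\lambda_{x,y}$ maps $G_\Delta$ onto $\Phi$, as the case $n=3$ of the construction of Proposition~\ref{prop:realise} shows. Lemma~\ref{lem:vc} implies that $G_\Delta\cong D_\infty$, with sign $w_x$. In other words,
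\begin{equation}\label{eq:dihedral}
\text{$G_\Delta$, equipped with $\lambda_{x,y}$, is a copy of $E_1$.}
\end{equation}
Any other disc of $\mathcal D$ contains none, one or all of $x,x',y$, so the twist about its boundary becomes trivial in $\PM_3(\rp)$. It follows from~(M3) that $\pi_0$, the $\pi_\Delta$ and the $\psi_\Delta$ are jointly injective.

Let $\Omega$ be the group of characters of $A$ generated by all of the $w_x$. They factor through $\pi_0(A)$, so $|\Omega|\leq4$ by Lemma~\ref{lem:vc}. We distinguish two cases.

\begin{enumerate}[(a)]
\item Suppose that $|\Omega|\leq2$. Choose $x$ such that $w=w_x$ generates $\Omega$, and let $\lambda=\lambda_{x,y}$ for any $y\neq x$. Then $\Ker\lambda=\Ker w$, and we may assume that $\lambda(A)\subseteq\ang{r_1}$. Consider one of the homomorphisms $\pi_0,\pi_\Delta,\psi_\Delta$. If its image has torsion, Lemma~\ref{lem:vc} shows that $w$ factors through this image and takes the value $-1$ on each of its involutions. So either the image is finite and the kernel contains $\Ker w$, or the image is $\Z$, or it is $D_\infty$ with sign $w$. The image of $\pi_0$ is infinite only if $k\geq3$, and that of $\pi_\Delta$ only if $k_\Delta\geq3$. By~(\ref{eq:count}), at most $n-2$ of the homomorphisms have infinite image. Together with $w$, they embed $A$ in $\Z^a\times(\Z^b\rtimes\brak{\pm1})$, where $a+b\leq n-2$. We conclude by Lemma~\ref{lem:small}.

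\item Suppose that $|\Omega|=4$, and let $\lambda$ be a $\lambda_{x,y}$ that is surjective on $A$. The group $\pi_0(A)$ is $\Phi$ or $D_\infty$, so is generated by two involutions. None of the characters $w_x$ is trivial on $A$. Indeed, if one of the $k$ marked points of the outer piece had trivial character, then by Lemma~\ref{lem:vc} the characters of all the others would take the value $-1$ on both involutions, and $|\Omega|\leq2$.

Let $\Delta\in\mathcal D$, and write $w_\Delta=\chi_i\lambda$. Let $\Delta_0$ be the outermost disc of $\mathcal D$ that contains $\Delta$. In defining $\psi_{\Delta_0}$, we may choose $y$ such that $w_y\neq w_{\Delta_0}$. On $A$, the corresponding $\lambda_{x,y}$ then differs from $\lambda$ by an automorphism of $\Phi$. By~(\ref{eq:dihedral}), $\psi_{\Delta_0}$ is a lift of $\lambda$ to $E_i$.

Let $u$ generate the kernel of $E_i\to\Phi$. If $g\mapsto(m(g),w_\Delta(g))$ is any homomorphism from $A$ to $\Z\rtimes\brak{\pm1}$, then $g\mapsto u^{m(g)}\psi_{\Delta_0}(g)$ is another lift of $\lambda$ to $E_i$, and together with $\psi_{\Delta_0}$ it determines $m$. Without losing joint injectivity, we may therefore replace $\psi_\Delta$, for $\Delta\neq\Delta_0$, by a lift to $E_i$. We do the same with $\pi_\Delta$ if its image is $D_\infty$, since its sign is then $w_\Delta$ by Lemma~\ref{lem:vc}. If $\pi_\Delta(A)\cong\Z$ then $w_\Delta=(-1)^{\pi_\Delta}$, because $w_\Delta$ is non-trivial, and so $\pi_\Delta$ gives a lift to $C_i$. If $\pi_\Delta(A)$ is finite then $\pi_\Delta$ factors through $\lambda$, and we discard it. Thus $\Delta$ contributes one lift to $E_i$, and at most one further lift to $E_i$ or $C_i$, the latter only if $k_\Delta\geq3$.

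If $\pi_0(A)\cong D_\infty$ then $k\geq3$, and $\pi_0$ is a lift of $\lambda$ to one of the $E_i$. If $\pi_0(A)\cong\Phi$, we discard $\pi_0$. We now have a jointly injective family of lifts with $p_i\leq q_i$ for all $i$. By~(\ref{eq:count}) it has at most $n-2$ members, and we repeat a lift to some $E_i$ until it has exactly $n-2$. If any repetition was needed, or if $\pi_0(A)\cong D_\infty$, then $p_i<q_i$ for some $i$. Otherwise $k=2$ by~(\ref{eq:count}). There are then at most two outermost discs, so some $q_i$ vanishes. Hence $(p,q)$ is $n$-admissible.\qedhere
\end{enumerate}
\end{proof}

\subsection{The isomorphism classes and the number of strings}

\begin{proof}[Proof of Theorem~\ref{th:intrinsic}]
We first make an observation. The extension $E_i^*=\Z_4\ast_{\Z_2}\Z_4$ is the pull-back of $\Z_4\to\brak{\pm1}$ by the sign of $E_i$. Hence:
\begin{equation}\label{eq:z4}
\text{if $\lambda\colon A\to\Phi$ lifts to $E_i$, then $A^*$ is the pull-back of $\Z_4$ by $\chi_i\lambda$.}
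\end{equation}
The pull-back of $\Z_4$ by a character $\alpha\in H^1(A;\Z_2)$ has class $\alpha^2$, and it splits if $\alpha$ is a parity.

Let $G$ be an infinite subgroup of $U(p,q)^*$, where $(p,q)$ is $n$-admissible. Let $A$ be its image in $U(p,q)$, and let $\lambda\colon A\to\Phi$ be the projection. The rank $d$ of $A$ is at most $n-2$. Either $G=A^*$, or else $G\cong A$ and the extension $A^*$ splits. We distinguish two cases.

\begin{enumerate}[(i)]
\item Suppose that $\lambda(A)\neq\Phi$, or that only one of the $q_i$ is non-zero. If $\lambda(A)\neq\Phi$, assume that $\lambda(A)\subseteq\ang{r_1}$, and let $w=\chi_2\lambda$. Any factor $E_1$, $C_2$ or $C_3$ of $U(p,q)$ shows that $w$ is a parity, and if there is none then the only factors are $E_2$ and $E_3$. If instead $\lambda(A)=\Phi$ and $q_2=q_3=0$, let $w=\chi_1\lambda$. Any factor $C_1$ shows that $w$ is a parity, and if there is none then all factors are $E_1$.

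In both situations, $\Ker w$ is free Abelian, and $A^*$ is the pull-back of $\Z_4$ by $w$. If $w$ is a parity then $A$ is torsion free, with holonomy of order at most $2$, and $A^*\cong\Z_2\times A$. If not, then $w$ is non-trivial and every factor is infinite dihedral with sign $w$. So $A\cong\Z^d\rtimes\brak{\pm1}$ and $A^*\cong\Z^d\rtimes\Z_4$, which does not split over $A$. Thus $G$ is as in~(a) or~(b).

\item Suppose that $\lambda(A)=\Phi$ and that at least two of the $q_i$ are non-zero. Let $L=\Ker\lambda$. The image of $A$ in a factor $E_i$ maps onto $\Phi$, so is infinite. Hence $\chi_i$ occurs in $L\otimes\Q$ if and only if $q_i>0$. In particular, $\Phi$ acts faithfully on $L$, so $A$ is crystallographic with holonomy group $\Phi$. We have $d_i\leq q_i$ for $i\geq1$ and $d_0\leq\sum p_i$, and $p_i>0$ implies that $i\in I$. So $A$ is liftable. Admissibility gives $\sum_{i\in I}q_i\geq\sum p_i+\delta$, and therefore
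\begin{equation}\label{eq:nu}
n-2\geq d_0+\max\Bigl(d_0+\delta,\sum_{i\in I}d_i\Bigr)+\sum_{i\in\brak{1,2,3}\setminus I}d_i=\nu(A)-2.
\end{equation}

It remains to see that $A^*$ splits if and only if $A$ is torsion free. If it splits then $A$ is torsion free, since non-trivial torsion elements of $A$ are involutions whose lifts have order $4$. Conversely, let $A$ be torsion free. If $d_0>0$ then $I\neq\varnothing$, and $A^*$ splits by~(\ref{eq:z4}). If $d_0=0$ then $d_1,d_2,d_3>0$, for if $d_i=0$ then $r_i$ acts on $L$ as $-1$, and its preimages in $A$ are involutions. Let $\alpha_i\in H^1(A;\Z_2)$ be the class of $\chi_i\lambda$. By~(\ref{eq:z4}), the class $e$ of $A^*$ equals $\alpha_i^2$ for each $i$. So $e=3e=(\alpha_1+\alpha_2+\alpha_3)^2=0$. Thus $G$ is as in~(c).
\end{enumerate}

We now show that all the listed groups occur. Those of~(b) are subgroups of $U(0,(n-2,0,0))^*\cong\Z^{n-2}\rtimes\Z_4$. For~(a) and~(c), the above analysis shows that it suffices to embed $A$ in some $U(p,q)$ with $(p,q)$ $n$-admissible, over $\Phi$ in the case of~(c).

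If $A$ is as in~(a), with lattice $L$, it embeds in $(L\otimes\Q)\rtimes A/L$ because $H^2(A/L;L\otimes\Q)=0$. Decomposing into eigenspaces and clearing denominators, we obtain an embedding in $\Z^a\times(\Z^b\rtimes\brak{\pm1})$ with $a+b=d$, and Lemma~\ref{lem:small} applies.

Let $A$ be as in~(c). Since~(\ref{eq:nu}) holds, there are integers $q_i\geq d_i$, with $q_i=0$ if $d_i=0$, such that $\sum q_i=n-2-d_0$ and $\sum_{i\in I}q_i\geq d_0+\delta$. Choose $0\leq p_i\leq q_i$ with sum $d_0$, and with $p_i=0$ for $i\notin I$. Then $(p,q)$ is $n$-admissible.

Consider an extension $C_i$ or $E_i$ to which $\lambda$ lifts, and let $N\cong\Z$ be its kernel, viewed as a $\Phi$-module. A lift may be modified by any cocycle $A\to N$. By the inflation-restriction sequence, the restrictions of these cocycles to $L$ form a subgroup of finite index in $\Hom_\Phi(L,N)$. So the restrictions of the lifts span $\Hom_\Phi(L,N)\otimes\Q$. We may therefore choose successively $p_i$ lifts to $C_i$ and $d_i$ lifts to $E_i$, for $i=1,2,3$, whose $d$ restrictions to $L$ are linearly independent. After repeating lifts to the $E_i$, they embed $A$ in $U(p,q)$.
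\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]\mbox{}
\begin{enumerate}[(a)]
\item The kernel of $U(p,q)^*\to\Phi$ is Abelian, and the finite subgroups of $P_n(\rp)$ embed in $\quat$.
\item A liftable group of dimension $2$ has $d_0=0$, so $\nu=4$. It contains no reflection, by Lemma~\ref{lem:vc}. There is just one plane crystallographic group with holonomy group $\Phi$ and no reflections, and $E_1\times_\Phi E_2$ is such a group.
\item The group $E_1\times_\Phi E_2\times_\Phi E_3$ is torsion free, because an element lying over $r_i$ has infinite order in $E_i$. Its holonomy representation is $\chi_1\oplus\chi_2\oplus\chi_3$, so it is $\mathcal H$. It is liftable, and $\nu(\mathcal H)=5$. For $\Z\times\mathcal H$ we have $d_0=1$, but $I=\varnothing$ since $\Hom(\mathcal H,\Z)=0$.
\item Let $A_0=C_1\times_\Phi E_1\times_\Phi E_2$, which is torsion free, and let $A=\Z^{d-3}\times A_0$. Then $(d_0,d_1,d_2,d_3)=(d-2,1,1,0)$. Since $\Hom(A_0,\Z)\cong\Z$, the only non-trivial parity of $A_0$ is $\chi_1\lambda$. Hence $I=\brak{1}$, the group $A$ is liftable, and $\nu(A)=2d-1$.\qedhere
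\end{enumerate}
\end{proof}

\section{Amenable subgroups of $B_n(\rp)$}\label{sec:full}

To treat the full braid groups, we need to know the virtually cyclic subgroups of $\M_k(\Sigma)$ together with their actions on small discs about the marked points.

\subsection{Standard patterns}

Let $F$ be a finite subgroup of $K$, and let $X$ be an $F$-invariant set of $k\geq2$ interior points of $\Sigma$. Let $\Fr(X)$ be the set of orthonormal frames at the points of $X$. It carries commuting actions of $F$ and $\Or(2)$. Choosing one frame at each point identifies its group of $\Or(2)$-equivariant bijections with $\Or(2)\wr S_k$, and we allow any such choice.

An \emph{$F$-transport} from $X$ to another $F$-invariant set $Y$ is an $F\times\Or(2)$-equivariant bijection $\tau\colon\Fr(X)\to\Fr(Y)$ that can be joined to the identity by a path of such bijections $\Fr(X)\to\Fr(X_s)$. The path is not part of the data.

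Transports are easy to list, because stabilisers are constant along a path. Call a geodesic a \emph{mirror} if it is fixed pointwise by a non-trivial element of $F$. A point at which mirrors cross stays fixed, with its frames. The other points on mirrors slide along them with their frames, without overtaking or passing a crossing. The remaining points with non-trivial stabiliser stay fixed, and their frames may rotate. A frame at a point with trivial stabiliser may be moved anywhere in its component of the frame bundle over the set of such points, collisions being avoided by general position.

The orbifold $\orb=\Sigma/F$ is topologically a disc or a projective plane, and has at most one cone point. This is clear for $\dt$. For $\rp$, in Conway's notation, it is $m\times$ or $m*$ if $F$ is cyclic, $2{*}m$ or ${*}22m$ if $F$ is dihedral, and $3{*}2$, ${*}432$ or ${*}532$ otherwise. A \emph{corner} is the image of a point where a mirror meets another mirror or $\partial\Sigma$. Let $Z$ be the set of interior points of $\orb$ that are cone points or images of points of $X$, and let $j=|Z|$. We say that $\orb$ is \emph{pinned} if $\partial\orb$ contains a corner or the image of a point of $X$. A homeomorphism $h$ of $\Sigma$ that normalises $F$ induces a homeomorphism $\overline h$ of $\orb$.

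\begin{defn}\label{def:standard}
The \emph{standard patterns} are the following.
\begin{enumerate}[(a)]
\item \emph{Finite type.} Here $V=F$, $\lambda$ is the inclusion, and $\mu$ is the action on $\Fr(X)$.
\item \emph{Type~I.} Let $g\in K$ normalise $F$, and let $\tau$ be an $F$-transport from $X$ to $Y=g^{-1}X$. Then $V=F\rtimes\ang{t}$, where $t$ has infinite order and acts on $F$ as $g$ does. We extend~(a) by $\lambda(t)=g$ and $\mu(t)=g\tau$.
\item \emph{Type~II.} Let $F_0$ and $F_1$ be subgroups of $K$ that contain $F$ with index $2$ and preserve $X$ and $Y$ respectively, and let $\tau$ be an $F$-transport from $X$ to $Y$. Then $V=F_0\ast_FF_1$, $\lambda$ is the inclusion on each factor, and $\mu(f)$ is $f$ for $f\in F_0$ and $\tau^{-1}f\tau$ for $f\in F_1$. We choose $s_i\in F_i\setminus F$, and set $t=s_0s_1$.
\end{enumerate}
For Types~I and~II, we require that one of the following conditions hold:
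\begin{enumerate}[(C1)]
\item $j\geq3$.
\item $j=2$ and $\orb$ is pinned. In addition, $\overline g$ preserves the orientation of $\orb$ in Type~I, while $\overline{s_0}$ and $\overline{s_1}$ both reverse it in Type~II.
\end{enumerate}
A tower is \emph{standard} if all of its patterns are.
\end{defn}

\begin{rem}
For $\Sigma=\rp$ and $k=3$, these conditions force $F$ to be trivial, or to have order $2$ with one point of $X$ on the mirror. The infinite groups $V^*$ are then $\Z_2\times\Z$, $\Z_4\ast_{\Z_2}\Z_4$, $\Z_4\times\Z$ and $\quat\ast_{\Z_4}\quat$, in agreement with~\cite[Proposition~11]{GJ}.
\end{rem}

A \emph{carrier} of a transport $\tau$ is a homeomorphism $\phi$ of $\Sigma$ with the following properties:
\begin{enumerate}[--]
\item it commutes with $F$ and is the identity on $\partial\Sigma$.
\item it maps sufficiently small round discs about the points of $X$ isometrically to those about the points of $Y$, according to $\tau$.
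\item if $\orb$ is a disc then $\overline\phi$ preserves orientation.
\item if $\Sigma=\rp$, its lifts $\widetilde\phi$ to the double covering of~(M1) commute with $F^*$.
\end{enumerate}
Carriers exist. Indeed, a smooth path defining $\tau$ moves small discs rigidly. Extend its velocity field to $\Sigma$ so that it vanishes near the boundary, average over $F$, and integrate. The resulting isotopy commutes with $F$, so its endpoint is a carrier.

Given the data of~(b) or~(c) and a carrier $\phi$, we let $V$ act on $\Sigma$. In Type~I, $t$ acts as $g\phi$. In Type~II, $F_0$ acts by isometries, and $f\in F_1$ acts as $\phi^{-1}f\phi$. Then~(R1) holds, as does~(R3) for $\dt$. It also holds for $\rp$: since $\widetilde\phi$ commutes with $F^*$, deleting $\widetilde\phi$ from the lifts of these generators defines a homomorphism $\widetilde V\to\St[3]$ that covers $\lambda$ and is injective on the central $\Z_2$. Finally, the finite subgroups of $V$ inject into $\M_k(\Sigma)$. The kernel of $V\to\M_k(\Sigma)$ is thus torsion free, so is trivial or of finite index. Hence (compare the criterion of~\cite[Section~4]{GG2}):
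\begin{equation}\label{eq:crit}
\text{(R2) holds if and only if $t$ has infinite order in $\M_k(\Sigma)$.}
\end{equation}

\begin{prop}\label{prop:vcstandard}
Up to conjugacy, every virtually cyclic subgroup $V$ of $\M_k(\Sigma)$ is the image of a realisation of a standard pattern.
\end{prop}

\begin{proof}
If $\Sigma=\dt$, we consider in this proof only configurations $Y$ with barycentre $0$ and $\sum_{y\in Y}|y|^2=\frac14$. Let $\mathcal E$ be the space of pairs $(Y,[\phi])$, where $Y$ is a configuration and $[\phi]$ is an isotopy class of homeomorphisms $(\Sigma,X)\to(\Sigma,Y)$. It covers the manifold of configurations. The group $\M_k(\Sigma)$ acts freely on the right by deck transformations, and $K$ acts freely on the left. By uniformisation, $K\backslash\mathcal E$ is the Teichm\"uller space $\mathcal T$ of the punctured surface. Both actions preserve the metric induced by that of $\Sigma^k$. The orthogonal complements of the $K$-orbits therefore define an invariant connection on $\mathcal E\to\mathcal T$.

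The fixed set in $\mathcal T$ of a finite subgroup $F$ of $\M_k(\Sigma)$ is non-empty by Nielsen realisation~\cite{CX,Ke}. It is a submanifold, and is connected by uniqueness of Teichm\"uller geodesics. If $\eta=(Y,[\phi])$ lies over it, the equation $\eta f=\lambda(f)\eta$ defines an embedding $\lambda\colon F\to K$. This equation says that $\lambda(f)$ preserves $Y$, and that $f=[\phi^{-1}\lambda(f)\phi]$. If $\eta_s$ is a horizontal lift of a path in the fixed set, with $\eta_0=\eta$, then $\eta_sf$ and $\lambda(f)\eta_s$ are horizontal lifts with the same initial point. So they coincide, and $\eta_s$ projects to a path of $\lambda(F)$-invariant configurations. Parallel transport of frames along it defines a transport, and the carrier $\phi$ constructed above satisfies $\eta_1=(Y,[\phi])$ when $\eta_0=(X,[\mathrm{id}])$.

After conjugating $V$, we may suppose that our initial point is $\eta_0=(X,[\mathrm{id}])$, and we identify $F$ with $\lambda(F)$. If $V$ is finite, take $F=V$. Otherwise, by~\cite{W}, $V$ is $F\rtimes\ang{t}$ or $F_0\ast_FF_1$, with $F$ finite and $[F_i:F]=2$. In the second case, take a path from a fixed point of $F_0$ to one of $F_1$ within the fixed set of $F$. It exhibits $V$ as the image of an action of Type~II. In the first case, join the images of $\eta_0$ and $\eta_0t$ within the fixed set of $F$. Then $g\eta_1=\eta_0t$ for some $g\in K$, so $gY=X$ and $t=[g\phi]$. For $f\in F$, the isometry $gfg^{-1}$ represents the class $tft^{-1}\in F$, and so belongs to $F$. Thus $V$ is the image of an action of Type~I.

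It remains to check~(C1) or~(C2). Let $\mathcal N$ be the mapping class group of $\orb$ relative to $Z$, the corners and the image of $X$. An isotopy of $\orb$ that starts at the identity and fixes these points lifts to $\Sigma$. So if $\overline t^{\,m}$ is trivial in $\mathcal N$, then $t^m\in F$ in $\M_k(\Sigma)$. Hence $\overline t$ has infinite order in $\mathcal N$. Now $\mathcal N$ is finite if $j\leq1$, or if $j=2$ and $\orb$ is not pinned. If $j=2$ and $\orb$ is pinned, the twist about a curve parallel to $\partial\orb$ generates a normal subgroup of finite index in $\mathcal N$, and it is inverted precisely by the orientation-reversing classes. This subgroup contains a power of $\overline t$. That power commutes with $\overline t$, and in Type~II it is inverted by the images of $s_0$ and $s_1$. Since $\overline\phi$ preserves orientation, we obtain~(C2).
\end{proof}

For the converse we need a lemma. A \emph{$2$-curve} is a curve that bounds a disc containing exactly two marked points.

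\begin{lem}\label{lem:mif}
Let $j\geq3$, and let $\Gamma=\M_j(\Sigma)$.
\begin{enumerate}[(a)]
\item Only the identity of $\Gamma$ fixes the isotopy class of every $2$-curve.
\item For each non-trivial $\omega\in\Gamma\ast\ang{x}$, there exists $\gamma\in\Gamma$ such that $\omega(\gamma)\neq1$.
\end{enumerate}
\end{lem}

\begin{proof}
The $2$-curves are generic since $j\geq3$. A finite normal subgroup of $\Gamma$ commutes with a power of every twist. It thus preserves every $2$-curve and the orientation of its disc, so preserves each pair of marked points. It therefore lies in $\PM_j^+(\Sigma)$, and is trivial.

Every simple closed geodesic crosses some $2$-curve, so has infinite orbit under $\Gamma$. Hence every normal subgroup of $\Gamma$ has empty canonical reduction system, where~(M4) is applied as in Lemma~\ref{lem:reduction}. The subgroup that fixes all $2$-curves is normal and contains no pseudo-Anosov class. So it is finite, which proves~(a).

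The group $\Gamma$ is not virtually cyclic, as it contains twists about crossing curves, and by~(M4) it contains a pseudo-Anosov class. Its action on the curve graph of the relevant punctured sphere is acylindrical~\cite{Bo}, so $\Gamma$ is acylindrically hyperbolic. (In the sporadic case $\M_3(\dt)\cong\operatorname{PGL}_2(\Z)$, it is a non-elementary hyperbolic group.) Hull and Osin proved that~(b) holds for every acylindrically hyperbolic group with no non-trivial finite normal subgroup~\cite{HO}.
\end{proof}

\begin{prop}\label{prop:standardreal}
Every standard pattern has a realisation.
\end{prop}

\begin{proof}
This is clear for finite type. For Types~I and~II, choose a carrier $\phi$, and let $t,s_0,s_1$ also denote the resulting homeomorphisms. By~(\ref{eq:crit}), we must modify $\phi$ so that $t$ has infinite order in $\M_k(\Sigma)$.

Remove from $\orb$ a collar of its boundary and small discs about the points of $Z$. Over the remaining compact surface $\orb_0$, the map $\Sigma\to\orb$ is a principal $F$-bundle. The homeomorphisms of $\orb_0$ that fix $\partial\orb_0$ pointwise permute the finitely many isomorphism classes of principal $F$-bundles extending the given one over $\partial\orb_0$. So those in a subgroup of finite index lift to homeomorphisms $\beta$ of $\Sigma$ that commute with $F$ and are the identity outside the preimage of $\orb_0$. If $\Sigma=\rp$, taking commutators of $\widetilde\beta$ with elements of $F^*$ defines a homomorphism from this subgroup to $\Hom(F,\brak{\pm1})$, and we pass to its kernel. For every $\beta$ in the resulting group $\mathcal B$, the map $\phi\beta$ is another carrier. It replaces $t$ by
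\begin{equation*}
t_\beta=t\beta \quad\text{in Type~I,}\qquad t_\beta=s_0\beta^{-1}s_1\beta\quad\text{in Type~II.}
\end{equation*}

Suppose that~(C2) holds. Let $\Delta$ be a disc in the interior of $\orb$ that contains $Z$. As there is at most one cone point, each component of its preimage is a disc containing at least two points of $X$. None contains all of $X$, for otherwise it would be $F$-invariant, $F$ would be a cyclic group of rotations, no point of $X$ would lie on a mirror, and $\orb$ would not be pinned. A suitable power of the twist about $\partial\Delta$ therefore lifts to an element $\beta\in\mathcal B$ that is a non-trivial product of twists about generic curves. It has infinite order by~(M3).

For $v\in V$, the map $\overline v\,\overline\beta\,\overline v^{-1}$ is isotopic relative to $Z\cup\partial\orb$ to $\overline\beta$ or to its inverse, according as $\overline v$ preserves or reverses orientation. Lift these isotopies, and work in the normaliser of $F$ in $\M_k(\Sigma)$, modulo $F$. There $t$ commutes with $\beta$, and $t_\beta$ is $t\beta$ or $t\beta^2$. So at least one of $t$ and $t_\beta$ has infinite order.

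Suppose that~(C1) holds. Let $\Gamma=\M_j(\orb)$, the marked points being those of $Z$. The classes $\overline\beta$, $\beta\in\mathcal B$, form a subgroup of finite index, which contains all $a$th powers for some $a\geq1$. Let $b$ be the index of $\PM_j^+(\orb)$. In Type~II, $\overline{s_0}$ and $\overline{s_1}$ are homeomorphisms of order $2$, so are non-trivial in $\Gamma$. Apply Lemma~\ref{lem:mif}(b) to
\begin{equation*}
(\overline t\,x^a)^b\quad\text{in Type~I,}\qquad (\overline{s_0}\,x^{-a}\,\overline{s_1}\,x^a)^b\quad\text{in Type~II.}
\end{equation*}
We obtain $\beta\in\mathcal B$ such that $\overline{t_\beta}$ has infinite order in $\Gamma$.

It remains to show that if a power $h$ of $t_\beta$ is trivial in $\M_k(\Sigma)$, then $\overline h$ is trivial in $\Gamma$. Give the interior of $\Sigma\setminus X$ an $F$-invariant complete hyperbolic metric of finite area. Let $\gamma$ be a $2$-curve of $(\orb,Z)$. Since $j\geq3$ and there is at most one cone point, both sides of $\gamma$ in the punctured quotient orbifold have negative Euler characteristic. So $\gamma$ is isotopic relative to $Z$ to a simple closed geodesic, and the same is true of $\overline h(\gamma)$. The preimages of these two geodesics are isotopic geodesic multicurves in $\Sigma\setminus X$, so they coincide. Thus $\overline h$ fixes every $2$-curve, and is trivial by Lemma~\ref{lem:mif}(a).
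\end{proof}

\subsection{The classification for a given number of strings}

\begin{proof}[Proof of Theorem~\ref{th:full}]
By Propositions~\ref{prop:tower} and~\ref{prop:standardreal}, each group $W^*$ of the statement is isomorphic to an amenable subgroup of $B_n(\rp)$.

For the converse, we prove by induction on $n$, for both surfaces, that every amenable subgroup $A$ of $\M_n(\Sigma)$ is conjugate into a realised standard tower. Take a disc system $(\Delta_i)_{i\in J}$ as in Lemma~\ref{lem:reduction}. By Proposition~\ref{prop:vcstandard}, we may assume after conjugation that the image $V$ of $A$ in $\M_k(\Sigma)$ is a realised standard pattern, and that $\Delta_i=e_i(\dt)$.

Choose an index $i_0$ in each $V$-orbit of $J$. By induction, there is a homeomorphism $f_{i_0}\colon\dt\to\Delta_{i_0}$ of marked discs that identifies the group induced on $\Delta_{i_0}$ by its stabiliser in $A$ with a subgroup of a realised standard tower $H_{i_0}$. For $i$ in the same orbit, set $H_i=H_{i_0}$ and $f_i=a_if_{i_0}$, where $a_i$ represents an element of $A$ and maps $\Delta_{i_0}$ to $\Delta_i$. Replacing $e_i$ by $e_ic$ if necessary, which is a change of frame, we may suppose that $e_i^{-1}f_i$ preserves orientation. After conjugating $A$ by a homeomorphism supported in the discs, the identification of the marked disc $\Delta_i$ given by $f_i$ is then isotopic to that used in Proposition~\ref{prop:tower}.

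Let $a\in A$ have image $v\in V$. By the choice of the $f_i$, the class $h_i$ of $f_{v(i)}^{-1}af_i$ belongs to $H_i$, and $\det\lambda_i(h_i)=\det v_i$. So there exist $t_i\in\R$ such that $R_{t_i}\lambda_i(h_i)=v_i$. The element $(v,(t_i,h_i))$ of $V[H_i]$ agrees with $a$ on every piece of the cut surface. By~(M3), the two differ by twists about the $\partial\Delta_i$, which we absorb by adding integers to the $t_i$. Hence $A\subseteq V[H_i]$, which completes the induction. If $\Sigma=\rp$, the preimage of $A$ in $B_n(\rp)$ then embeds in $V[H_i]^*$ by Proposition~\ref{prop:tower}.

We now prove finiteness. The finite subgroups of a standard pattern of arity $k$ have order at most the index of $\PM_k^+(\Sigma)$. So there are finitely many possibilities for the abstract group $V$. For each of them, $\Hom(V,K\times(\Or(2)\wr S_k))$ is a real algebraic set, and so has finitely many path components. It thus suffices to show that if the homomorphisms $\lambda$ and $\mu$ of the patterns vary along paths, then the tower $W$ may be identified with a fixed group on which $\lambda$ varies continuously. The isomorphism class of $W^*$ is then constant, by path lifting.

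Assume this inductively for the $H_i$. The permutations and determinants do not vary, so the group $V\ltimes\prod\widehat H_i$ that contains $W$ is fixed. For each element of $W$, the equations $R_{t_i}\lambda_i(h_i)=v_i$ determine unique continuations of the $t_i$ along the path. This gives the required bijections, and they are homomorphisms by uniqueness.
\end{proof}

\subsection{An arbitrary number of strings}

We shall use the Kaloujnine--Krasner embedding: if $N$ is a normal subgroup of finite index in $G$, then $G$ embeds over $G/N$ in $N\wr(G/N)$.

\begin{lem}\label{lem:polyz}
Every virtually Abelian poly-$\Z$ group $\Pi$ embeds in some Artin braid group.
\end{lem}

\begin{proof}
We argue by induction on the Hirsch length, the trivial group being the initial case. Let $\ell\colon\Pi\to\Z$ be a surjection. Its kernel $\Pi'$ embeds in some $B_m$ by induction. Choose an element $x$ with $\ell(x)>0$ in an Abelian normal subgroup of finite index. The product $y$ of its finitely many conjugates is central, and $d=\ell(y)>0$. So $\ell^{-1}(d\Z)=\Pi'\times\ang{y}$. The Kaloujnine--Krasner embedding, followed by projection onto $\Pi'$ in each coordinate, gives a homomorphism $\Pi\to\Pi'\wr\Z_d$ that is injective on $\Pi'$. Together with $\ell$, it embeds $\Pi$ in $(\Pi')^d\rtimes\Z$, where $\Z$ permutes the factors cyclically. This group embeds in the group $(B_m)^d\rtimes B_d\subseteq B_{md}$ of cabled braids, by sending the generator of $\Z$ to a suitable braid whose permutation is a $d$-cycle. Here we take $d\geq2$, as we may on replacing $y$ by $y^2$.
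\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stable}]
Let $W=V[H_i]$ be a tower in each of whose patterns $\lambda$ is injective on finite subgroups, as is the case for standard towers. We claim that the kernel of $\lambda$ on $W$ is poly-$\Z$. The kernel of $\lambda$ on $V$ is torsion free, so is trivial or $\Z$. The kernel of $W\to V$ is $\prod\Ker\widehat\lambda_i$. The group $\Ker\widehat\lambda_i$ is finitely generated, since it maps to $H_i$ with kernel $\Z$. On this group, $(t,h)\mapsto t$ is a homomorphism to $\R$ with kernel $\Ker\lambda_i$. The claim follows by induction.

By Theorem~\ref{th:full}, to prove necessity it remains to deform $\lambda\colon V\to\SO(3)$, for a standard pattern, to a homomorphism with finite image that is still injective on finite subgroups. Such a deformation changes neither $W$ nor $W^*$. In Type~I, move $g$ to an element of finite order within its component of the normaliser of $F$, which is a compact Lie group. In Type~II, there is nothing to do if $F$ is non-cyclic, since its normaliser is then finite. If $F$ is trivial, conjugate $F_1$ continuously onto $F_0$. If $F$ is non-trivial and cyclic, then $F_0$ and $F_1$ lie in its normaliser $\Or(2)$, and they generate a finite group after $F_1$ is conjugated by a suitable rotation about the axis of $F$.

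Conversely, let $A\to\SO(3)$ be as in the statement, with image $F$. By Lemma~\ref{lem:polyz}, its kernel embeds in $B_m$ for some $m\geq2$. So $A$ embeds over $F$ in $(B_m)^F\rtimes F$, and $A^*$ embeds in $(B_m)^F\rtimes F^*$. Choose a free $F$-orbit of small disjoint discs in $\rp$, with $m$ marked points placed equivariantly in each, and a further free orbit of marked points outside them. Let $\mathcal G$ be the group of homeomorphisms of one marked disc that fix its boundary pointwise. Then $\mathcal G^F\rtimes F$ acts on $\rp$. By the Alexander trick, as in Proposition~\ref{prop:tower}, the corresponding extension is $\mathcal G^F\rtimes F^*$. Passing to components gives a homomorphism
\begin{equation*}
(B_m)^F\rtimes F^*\to B_{(m+1)|F|}(\rp),
\end{equation*}
which is injective by~(M1) and~(M3).
\end{proof}

\end{document}
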